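\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\de}{\partial}
\newcommand{\HH}{{\cal H}_n(q)}
\newcommand{\tr}{\operatorname{tr}_z}
\newcommand{\wt}{\operatorname{weight}_q^\mu}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newenvironment{note}[1]{\par\addvspace{\medskipamount}\noindent
  {\bf #1}\ \slshape}{\par\addvspace{\medskipamount}}

\begin{document}

\title{Hecke Characters of the Coinvariant Algebra\\ by Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adin, Postnikov and Roichman gave a combinatorial formula for the graded
characters of two Hecke algebra actions on the coinvariant algebra of
type A. We prove it by reading off diagonal entries in the monomial
basis of the polynomial ring, without Schubert polynomials. We also
show that the second action does not preserve the coinvariant ideal,
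contrary to the original claim. We correct this half of the statement
and prove it by the same calculation.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1.}
Let $F=\mathbb C(q)$ and $P_n=F[x_1,\dots,x_n]$, and let
$e_1,\dots,e_n$ be the elementary symmetric polynomials. They generate
an ideal $I_n$, and $P_n/I_n$ is the {\it coinvariant algebra}. We write
$x^a=x_1^{a_1}\cdots x_n^{a_n}$ for $a\in\mathbb N^n$, and
$x_S=\prod_{u\in S}x_u$ for $S\subseteq\{1,\dots,n\}$. Let $s_i$
interchange $x_i$ and $x_{i+1}$, let $X_i$ be multiplication by $x_i$,
and put $\de_i=(x_i-x_{i+1})^{-1}(1-s_i)$.

Adin, Postnikov and Roichman [APR] considered two actions of the Hecke
algebra $\HH$ on $P_n$. Under $\rho_1$ the generator $T_i$ acts as the
{\it $q$-commutator}
\begin{equation}\label{A}
A_i:=\de_iX_i-qX_i\de_i ,
\end{equation}
and under $\rho_2$ it acts as the {\it randomized operator} $R_i$, where
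\begin{equation}\label{R}
R_i(x^a):=\begin{cases}
q\,s_i(x^a), & \text{if } a_i>a_{i+1};\\
(1-q+s_i)(x^a), & \text{if } a_i<a_{i+1};\\
x^a, & \text{if } a_i=a_{i+1}.
\end{cases}
\end{equation}
Their main theorem evaluates the characters of both actions on the
homogeneous components of $P_n/I_n$.

\medskip
\noindent{\bf 1.2.}
For $\rho_2$ that statement needs a correction. If $n\ge3$ then $I_n$
is {\it not} invariant under $\rho_2$ (Claim 5.1), so \eqref{R} induces
no action on $P_n/I_n$. The remedy is to keep only the leading terms of
the products $e_jx^a$. Call $S$ a {\it top set} of $a$ if $a_u\ge a_v$
whenever $u\in S$ and $v\notin S$. Define linear operators
$\theta_1,\dots,\theta_n$ and a graded subspace $J_n$ by
\begin{equation}\label{theta}
\theta_j(x^a):=\sum_{\substack{S\text{ a top set of }a\\ |S|=j}}x_S\,x^a,
\qquad J_n:=\theta_1P_n+\dots+\theta_nP_n .
\end{equation}

Let $\chi_1^k$ be the character of $\rho_1$ on the degree $k$ component
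of $P_n/I_n$, and $\chi_2^k$ the character of $\rho_2$ on the degree
$k$ component of $P_n/J_n$. The latter is also realized on the
coinvariant algebra itself: formula \eqref{R}, applied to a suitable
space of coset representatives, defines an action on $P_n/I_n$ with
characters $\chi_2^k$ (Proposition 5.5).

\medskip
\noindent{\bf 1.3.}
Call $v\in S_p$ {\it unimodal} if
$v(1)>\dots>v(m+1)<\dots<v(p)$ for some $0\le m<p$. Put $m_q(v):=(-q)^m$
in this case, and $m_q(v):=0$ for all other $v$.

Fix a partition $\mu=(\mu_1,\dots,\mu_t)$ of $n$, and cut $1,\dots,n$
into consecutive {\it blocks} of sizes $\mu_1,\dots,\mu_t$. Let $T_\mu$
be the product, in increasing order, of those $T_i$ for which $i$ and
$i+1$ lie in the same block. Each $w\in S_n$ factors uniquely as
$w=r\cdot(w_1\times\dots\times w_t)$, with $w_b\in S_{\mu_b}$ and $r$
increasing on every block. Set $\wt(w):=\prod_b m_q(w_b)$, and let
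$\ell(w)$ be the number of inversions of $w$. Finally, put
\[
(z)_p:=\prod_{j=1}^p(1-z^j),\qquad
G_p(z):=\frac1{1-z^p}\prod_{j=1}^{p-1}\frac{1-qz^j}{1-z^j}.
\]

\begin{note}{Theorem.}
The action $\rho_1$ preserves $I_n$, the action $\rho_2$ preserves
$J_n$, and for every $\mu\vdash n$ and $k\ge0$
\[
\chi_1^k(T_\mu)=\chi_2^k(T_\mu)=\sum_{\{w\in S_n:\ \ell(w)=k\}}\wt(w).
\]
The common value is the coefficient of $z^k$ in
$(z)_n\,G_{\mu_1}(z)\cdots G_{\mu_t}(z)$.
\end{note}

For $\rho_1$ this is exactly the formula of [APR]. For $\rho_2$ it is
that formula with the correction of 1.2. The proof rests on one
observation: in the monomial basis, a diagonal entry of $T_\mu$ is the
product of the diagonal entries of its factors. What remains is to sum
geometric series.

\smallskip
\noindent{\bf Remark.}
The case $q=1$ is due to Roichman [Ro]. The proof in [APR] finds the
action of $T_i$ on Schubert polynomials by Monk's rule, and then
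analyzes the diagonal entries of $T_\mu$ according to descents. An
abstract form of this method, for $S_n$, appears in [AR].

The closest precedent for our calculation is Ram's evaluation of traces
on tensor space as sums over monotone sequences [Ra1]. For $\rho_2$,
Proposition 3.3 is, up to conventions, a specialization of it. Ram
later used his Frobenius formula to reprove Roichman's rule for the
irreducible characters [Ra2]. Passing from $P_n$ to $P_n/I_n$ by
freeness is standard in invariant theory [St]. The operators $\theta_j$
come from Garsia [Ga], and Hecke actions commuting with them were
constructed by Huang [Hg, \S\S4, 5.2]; Claim 5.3 is a version of his
observation.

\medskip
\noindent{\bf 1.4.}
Section 2 contains the background. Section 3 computes the traces of both
actions on $P_n$. The theorem is then deduced for $\rho_1$ in Section~4
and for $\rho_2$ in Section 5. Section 6 collects some comments.

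\section{Preliminaries}

\subsection{The Hecke Algebra}

The $F$-algebra $\HH$ has generators $T_1,\dots,T_{n-1}$, subject to the
braid relations of type $A$ and to $T_i^2=(1-q)T_i+q$. It is semisimple
[GP]. It is well known that the operators $A_i$ satisfy these relations
[LS], as do the $R_i$ [Ji]. The relations play no part in our trace
computations.

\subsection{Graded Traces}

If $B$ is a degree preserving operator on a graded space
$V=\bigoplus_kV^k$ with finite dimensional components, put
$\tr(B,V):=\sum_k\operatorname{tr}(B|_{V^k})\,z^k$.

\begin{note}{Theorem 2.1.} {\rm (See [Hu, \S\S3.5--3.6].)}
$P_n$ is a free module over the polynomial ring $F[e_1,\dots,e_n]$,
with a basis of $n!$ homogeneous elements.
\end{note}

\begin{note}{Lemma 2.2.}
Let $\phi_1,\dots,\phi_n$ be commuting operators on $P_n$, where
$\phi_j$ raises degrees by $j$. Assume that $P_n$ is free over the
polynomial ring $F[\phi_1,\dots,\phi_n]$, with a finite homogeneous
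basis. If a degree preserving operator $B$ commutes with every
$\phi_j$, then $B$ preserves $K:=\sum_j\phi_jP_n$, and
\[
\tr(B,P_n/K)=(z)_n\,\tr(B,P_n).
\]
\end{note}

\pf
The invariance of $K$ is clear. Let $\{f_u\}$ be the given basis, and
write $Bf_u=\sum_v\beta_{vu}f_v$ with
$\beta_{vu}\in F[\phi_1,\dots,\phi_n]$. By homogeneity $\beta_{uu}$ is a
scalar. The cosets of the $f_u$ form an $F$-basis of $P_n/K$, in which
$B$ has diagonal entries $\beta_{uu}$. The elements
$\phi_1^{c_1}\cdots\phi_n^{c_n}f_u$ form an $F$-basis of $P_n$, in which
the diagonal entries are again $\beta_{uu}$, whatever the value of
$c\in\mathbb N^n$. Finally,
$\sum_cz^{c_1+2c_2+\dots+nc_n}=1/(z)_n$.
\qed

\section{Traces on the Polynomial Ring}

For an operator $B$ on $P_n$, let $B[a]$ denote the coefficient of $x^a$
in $B(x^a)$. Define
\[
\delta(\alpha,\beta):=\begin{cases}
1-q, & \text{if }\alpha>\beta;\\
1, & \text{if }\alpha=\beta;\\
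0, & \text{if }\alpha<\beta.
\end{cases}
\]

\begin{note}{Claim 3.1.}
$A_i[a]=\delta(a_i,a_{i+1})$ and $R_i[a]=\delta(a_{i+1},a_i)$.
\end{note}

\pf
For $R_i$ this is the definition \eqref{R}. For $A_i$, note that
\[
\de_i(x_i^\alpha x_{i+1}^\beta)=
\pm\sum_{\min(\alpha,\beta)\le h<\max(\alpha,\beta)}
x_i^h\,x_{i+1}^{\alpha+\beta-1-h},
\]
with the plus sign when $\alpha>\beta$. The term $h=\alpha-1$ occurs
only in that case. Hence $(X_i\de_i)[a]$ is $1$ if $a_i>a_{i+1}$, and
$(\de_iX_i)[a]$ is $1$ if $a_i+1>a_{i+1}$; otherwise they are $0$. Now
apply \eqref{A}.
\qed

\begin{note}{Lemma 3.2.}
Let $B_i=A_i$ for all $i$, or $B_i=R_i$ for all $i$. If
$i_1,\dots,i_d$ are distinct, then
$(B_{i_1}\cdots B_{i_d})[a]=B_{i_1}[a]\cdots B_{i_d}[a]$.
\end{note}

\pf
Encode $x^a$ by the partial sums $\sigma_j=a_1+\dots+a_j$
$(1\le j\le n)$. The operator $B_i$ changes only the exponents of $x_i$
and $x_{i+1}$, and keeps their sum. Thus it changes no partial sum
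except $\sigma_i$. Apply the factors to $x^a$ one at a time, expanding
into monomials. Once the factor $B_i$ has changed $\sigma_i$, no other
factor can restore it. So the only way to end at $x^a$ is to stay at
$x^a$ in every step.
\qed

\begin{note}{Proposition 3.3.}
For $\rho=\rho_1$ and for $\rho=\rho_2$,
\[
\tr(\rho(T_\mu),P_n)=G_{\mu_1}(z)\cdots G_{\mu_t}(z).
\]
\end{note}

\pf
By Lemma 3.2 and Claim 3.1, $\rho_1(T_\mu)[a]$ is the product of
$\delta(a_i,a_{i+1})$ over all $i$ such that $i$ and $i+1$ share a
block. Therefore the graded trace is a product over the blocks, and a
block of size $p$ contributes
\[
\sum_{a_1\ge\dots\ge a_p\ge0}
(1-q)^{\#\{j<p\,:\ a_j>a_{j+1}\}}\,z^{a_1+\dots+a_p}.
\]
The numbers $d_j=a_j-a_{j+1}$ $(j<p)$ and $d_p=a_p$ range independently
over $\mathbb N$, and $\sum a_j=\sum jd_j$. The contribution is thus
\[
\frac1{1-z^p}\prod_{j=1}^{p-1}\Bigl(1+(1-q)\frac{z^j}{1-z^j}\Bigr)=G_p(z).
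\]
For $\rho_2$ one gets the same sum after reversing the exponents within
each block.
\qed

\section{Characters of the $q$-Commutators}

The combinatorial side of the theorem factors in the same way.

\begin{note}{Lemma 4.1.}
$\displaystyle\sum_{w\in S_n}\wt(w)\,z^{\ell(w)}
=(z)_n\,G_{\mu_1}(z)\cdots G_{\mu_t}(z)$.
\end{note}

\pf
Each unimodal permutation in $S_p$ arises exactly once by writing down
$1$ and then placing $2,\dots,p$, in turn, at the left or the right end.
Placing $j+1$ on the left creates $j$ inversions and one descent.
Placing it on the right creates neither. Hence
\[
\sum_{v\in S_p}m_q(v)\,z^{\ell(v)}=\prod_{j=1}^{p-1}(1-qz^j)=(z)_p\,G_p(z).
\]
In the factorization $w=r\cdot(w_1\times\dots\times w_t)$ the factors
vary independently, and $\ell(w)=\ell(r)+\sum_b\ell(w_b)$. Since
$\sum_{v\in S_p}z^{\ell(v)}=(z)_p/(1-z)^p$, this gives the familiar
identity $\sum_rz^{\ell(r)}=(z)_n/\prod_b(z)_{\mu_b}$. Multiplying it by
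$\prod_b(z)_{\mu_b}G_{\mu_b}(z)$ proves the lemma.
\qed

\begin{note}{Theorem 4.2.}
The ideal $I_n$ is $\rho_1$-invariant, and
\[
\sum_k\chi_1^k(T_\mu)\,z^k=(z)_n\prod_{b=1}^tG_{\mu_b}(z)
=\sum_{w\in S_n}\wt(w)\,z^{\ell(w)}.
\]
\end{note}

\pf
Multiplication by $e_j$ commutes with $s_i$ and $X_i$, hence with
$\de_i$ and $A_i$. By Theorem 2.1, Lemma 2.2 applies with $K=I_n$.
Together with Proposition 3.3 it gives the first equality. The second is
Lemma 4.1.
\qed

\section{Characters of the Randomized Operators}

\subsection{The Need for a Correction}

The invariance of $I_n$ under $\rho_2$ is derived in [APR] from their
Claim 5.2, which says that $R_i$ commutes with multiplication by
$s_i$-invariant polynomials. Both assertions fail.

\begin{note}{Claim 5.1.}
If $n\ge3$ then $R_1(x_1e_1)\notin I_n$.
\end{note}

\pf
Put $y=x_3+\dots+x_n$. By \eqref{R},
\[
R_1(x_1^2+x_1x_2+x_1y)=qx_2^2+x_1x_2+qx_2y=q\,x_2e_1+(1-q)\,x_1x_2 .
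\]
Let $\omega$ be a primitive cube root of unity. Both $e_1$ and $e_2$
vanish at $(1,\omega,\omega^2,0,\dots,0)$, and hence so does every
homogeneous quadratic element of $I_n$. The polynomial above takes the
value $(1-q)\omega\ne0$ there.
\qed

\subsection{Leading Terms}

The operators $\theta_j$ of \eqref{theta} have a classical meaning. The
Stanley--Reisner ring of the nonempty subsets of $\{1,\dots,n\}$ is the
quotient of $F[y_S:S\ne\emptyset]$ by the products $y_Sy_{S'}$ with
$S,S'$ incomparable. Its nonzero monomials correspond to multichains,
and the map $y_{S_1}\cdots y_{S_d}\mapsto x_{S_1}\cdots x_{S_d}$ on these
monomials is a linear isomorphism onto $P_n$. The multichain of $x^a$
consists of the nonempty level sets $\{u:a_u\ge h\}$, $h\ge1$. A set is
comparable with all of them exactly when it is a top set of $a$. Thus
$\theta_j$ is multiplication by $\sum_{|S|=j}y_S$, and Garsia's
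counterpart of Theorem 2.1 reads as follows.

\begin{note}{Theorem 5.2.} {\rm ([Ga]; see also [Hg, \S3].)}
The operators $\theta_j$ commute, and $P_n$ is a free module over the
polynomial ring $F[\theta_1,\dots,\theta_n]$, with a basis of $n!$
monomials.
\end{note}

\begin{note}{Claim 5.3.}
$R_i\theta_j=\theta_jR_i$ for all $i$ and $j$.
\end{note}

\pf
Clearly $\theta_j$ commutes with $s_i$. Consider a monomial $x^a$.

If $a_i>a_{i+1}$, then a top set containing $i+1$ also contains $i$, so
the same strict inequality holds in every monomial of $\theta_j(x^a)$.
Hence $R_i$ acts as $qs_i$ on both $x^a$ and $\theta_j(x^a)$. Likewise,
if $a_i<a_{i+1}$ then it acts on both as $1-q+s_i$. If $a_i=a_{i+1}$
then both are $s_i$-invariant, and by \eqref{R} the operator $R_i$ fixes
every $s_i$-invariant polynomial. In all three cases
$R_i\theta_j(x^a)=\theta_jR_i(x^a)$.
\qed

\begin{note}{Theorem 5.4.}
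The subspace $J_n$ is $\rho_2$-invariant, and
$\chi_2^k(T_\mu)=\chi_1^k(T_\mu)$ for all $k$ and $\mu$.
\end{note}

\pf
By Theorem 5.2 and Claim 5.3, Lemma 2.2 applies with $K=J_n$.
Proposition 3.3 then gives
$\sum_k\chi_2^k(T_\mu)z^k=(z)_n\prod_bG_{\mu_b}(z)$, the polynomial of
Theorem 4.2.
\qed

Theorems 4.2 and 5.4 together are the theorem stated in 1.3.

\subsection{Return to the Coinvariant Algebra}

\begin{note}{Proposition 5.5.}
There is a graded $\rho_2$-invariant subspace $U\subseteq P_n$ with
$P_n=U\oplus J_n=U\oplus I_n$. Consequently, applying \eqref{R} to
representatives in $U$ defines an action of $\HH$ on $P_n/I_n$, and its
character in degree $k$ is $\chi_2^k$.
\end{note}

\pf
For $\lambda_1\ge\dots\ge\lambda_n\ge0$, let $M_\lambda$ be spanned by
the $x^a$ with $a$ a rearrangement of $\lambda$, and put
$N(\lambda)=\sum\lambda_u^2$. Each $M_\lambda$ is $\rho_2$-invariant, and
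$\theta_j$ maps $M_\nu$ into $M_{\nu+(1^j)}$. Hence
$J_n=\bigoplus_\lambda(J_n\cap M_\lambda)$. By semisimplicity,
$J_n\cap M_\lambda$ has an invariant complement $U_\lambda$ in
$M_\lambda$. Put $U=\bigoplus U_\lambda$. Then $P_n=U\oplus J_n$, and
$\dim U=n!$ by Theorem 5.2. Since also $\dim P_n/I_n=n!$, it suffices to
show that $M_\lambda\subseteq U+I_n$ for all $\lambda$. We use induction
on $N(\lambda)$.

The space $M_\lambda$ is spanned by $U_\lambda$ and by the elements
$\theta_j(x^a)$ with $x^a\in M_\nu$ and $\nu+(1^j)=\lambda$. For
$|S|=j$, the squares of the exponents of $x_Sx^a$ add up to
$N(\nu)+j+2\sum_{u\in S}a_u$. This equals $N(\lambda)$ if $S$ is a top
set, and is smaller otherwise. By induction,
$e_jx^a-\theta_j(x^a)\in U+I_n$, and therefore
$\theta_j(x^a)\in U+I_n$.
\qed

\section{Final Remarks}

\subsection{Equivalence of the Two Actions}

A character of $\HH$ is determined by its values at the elements
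$T_\mu$ [Ra1, Theorem 5.1]. By Theorem 5.4 and semisimplicity, the action
$\rho_1$ on $P_n/I_n$ is equivalent, in each degree, to the action of
Proposition 5.5. This is the corrected form of [APR, Theorem 6.6].

\subsection{Other Ways to Correct the Second Action}

The characters $\chi_2^k$ do not depend on our choice of the
$\theta_j$. By Lemma 2.2, any operators $\phi_j$ as in that lemma which
commute with $\rho_2$ lead to the same characters. In particular, these
are the values that [APR, Claim 5.2] would have forced, had it been true.

It is not enough to apply each $R_i$ to Schubert polynomials and reduce
modulo $I_n$, as in [APR, Proposition 6.4]. Take $n=3$ and the degree $2$
basis $x_1^2,\ x_1x_2$. The reduced $R_1$ fixes $x_1x_2$, the reduced
$R_2$ fixes $x_1^2$, and each sends the other basis element to
$-q(x_1^2+x_1x_2)$. Their product has trace $q^2-2q$, whereas the formula
requires $-q$.

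\subsection{Scope of the Argument}

Lemma 3.2 does not depend on the order of the factors, and no step uses
$\mu_1\ge\dots\ge\mu_t$. So the theorem holds for every composition
$\mu$, with the factors of $T_\mu$ in any order. Its proof never divides
by a polynomial in $q$, so it also holds over $\mathbb C$ for every
complex value of $q$. Only Proposition 5.5 and Subsection 6.1 use
semisimplicity.

\end{document}
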